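\documentclass[a4paper, reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\rR}{\mathrel{R}}
\newcommand{\rS}{\mathrel{S}}
\newcommand{\rT}{\mathrel{T}}

\begin{document}

\title[Star-multiplication and ``Smith is Huq'']{Star-multiplication and the ``Smith is Huq'' condition beyond semi-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Martins-Ferreira and Van~der~Linden proved that a semi-abelian category satisfies the \emph{Smith is Huq} condition (SH) precisely when it satisfies (SM): \emph{every star-multiplicative graph is a groupoid}. We compare the two conditions in an arbitrary pointed category with finite limits. Condition (SM) forces the category to be Mal'tsev. In a unital category, (SH) is equivalent to (SM) together with the requirement that \emph{split extensions with central kernel are products}. Hence (SM) and (SH) agree in all pointed protomodular categories and in all Barr exact unital categories. They do not agree in general: we construct a regular Mal'tsev category with (SM) but not (SH), and a non-unital variety with (SH) but not~(SM).
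\end{abstract}

\maketitle

\section*{Introduction}
This paper determines how the following two conditions on a pointed, finitely complete category are related:
\begin{enumerate}
\item[(SM)] every star-multiplicative graph admits an internal groupoid structure;
\item[(SH)] two effective equivalence relations commute in the sense of Smith whenever their normalisations commute in the sense of Huq.
\end{enumerate}
A star-multiplication on a reflexive graph is a composition which is only defined when the first arrow starts at zero. The notion is due to Janelidze~\cite{Janelidze}, who asked when such a partial composition extends to the whole graph. Condition (SH) goes back to Bourn and Gran~\cite{BG}. Martins-Ferreira and Van~der~Linden answered Janelidze's question by proving that (SM) and (SH) are equivalent in a semi-abelian category~\cite[Theorem~2.11]{MFVdL}. One step in their argument uses images and Barr exactness. For pointed protomodular categories they obtain the equivalence only after adding an axiom to the definition of a star-multiplicative graph.

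Both conditions have been studied outside the semi-abelian context. Sufficient conditions for (SM) were found by Mantovani and Metere~\cite{MM} for homological categories, and by Martins-Ferreira~\cite{NMF} for pointed protomodular ones. Hartl and Van~der~Linden~\cite{HVdL} expressed (SH) through a ternary commutator in finitely cocomplete homological categories. In the pointed Mal'tsev context, Bourn, Martins-Ferreira and Van~der~Linden~\cite{BMFVdL} characterised (SH) by means of the fibration of points. They also showed that under (SH) its change of base functors reflect the commutation of equivalence relations. The converse of this last fact was proved for semi-abelian categories in~\cite{MFVdL2}; see also Remark~\ref{Remark-KR}. As far as we know, the equivalence of (SM) and (SH), with the original definitions, has so far been established only for semi-abelian categories.

We assume nothing but a zero object and finite limits. In Section~\ref{Section-SM} we characterise (SM) and find that it implies the Mal'tsev property (Theorem~\ref{Theorem-SM}). The new tool is a pair of equivalence relations on the object of \emph{composable pairs} of a graph, which replaces the kernel pairs of the domain and codomain morphisms. Section~\ref{Section-SH} contains the main result, Theorem~\ref{Main-Theorem}:
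\[
\text{unital}+\text{(SH)}\quad\Longleftrightarrow\quad\text{(SM)}+\text{(CP)},
\]
where (CP) says that a split extension with central kernel is a product. It follows that (SM) and (SH) are equivalent in every pointed protomodular category, and also in every Barr exact unital category (Theorem~\ref{Theorem-Equivalence}). In Section~\ref{Section-Peiffer} we prove that a unital category satisfies (SH) if and only if all its Peiffer graphs are groupoids, and that the additional axiom of~\cite{MFVdL} is redundant. The examples of Section~\ref{Section-Examples} show that neither (CP) nor unitality can be removed from the equivalence above. In particular, the theorem of~\cite{MFVdL} holds for all pointed Mal'tsev varieties, but not for all pointed regular Mal'tsev categories.

\section{Star-multiplication}\label{Section-SM}
We show that (SM) amounts to unitality together with two properties of kernels.

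\subsection{The context}
All categories are pointed and finitely complete. We write $K[f]$ for the kernel of a morphism $f$, $R[f]$ for its kernel pair, and $\nabla_{A}$ for the largest equivalence relation on $A$. Elements are generalised elements, so that our formulas define morphisms and finite limits through the Yoneda embedding.

A category is \defn{unital}~\cite{Bourn1996} when a subobject of a product $A\times B$ which contains the two \defn{axes} $A\times 0$ and $0\times B$ is all of $A\times B$. An equation or a membership relation on $A\times B$ may then be checked on the axes. A category is \defn{Mal'tsev} when its reflexive relations are equivalence relations. It is \defn{protomodular} when the Split Short Five Lemma holds: a morphism of split extensions which is invertible on kernels and on quotients is invertible. A protomodular category is Mal'tsev, and in it the kernel and the section of a split epimorphism are jointly strongly epic~\cite{Borceux-Bourn}.

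\subsection{Commuting morphisms and commuting relations}
Morphisms $k\colon K\to A$ and $l\colon L\to A$ \defn{commute}~\cite{Huq} when there is a \defn{cooperator}: a morphism $\varphi\colon K\times L\to A$ with $\varphi(x,0)=kx$ and $\varphi(0,y)=ly$. In a unital category it is unique. The morphism $k$ is \defn{central} when it commutes with $1_{A}$, and $A$ is \defn{abelian} when $1_{A}$ is central.

For equivalence relations $R$ and $S$ on $A$, let $R\times_{A}S$ be the object of triples $(a,b,c)$ with $a\rR b\rS c$. The relations \defn{commute}~\cite{Smith,Pedicchio} when there is a \defn{connector}: a morphism $\theta\colon R\times_{A}S\to A$ such that
\begin{gather}
\theta(a,b,b)=a,\qquad \theta(b,b,c)=c,\label{Units}\\
a\rS\theta(a,b,c)\rR c.\label{Square}
\end{gather}
The \defn{normalisation} of $R$ is the subobject $\{a\mid 0\rR a\}$. If $R$ and $S$ commute, then so do their normalisations, through $(x,y)\mapsto\theta(x,0,y)$.

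\subsection{Standard facts}
We use the following; see~\cite{Bourn1996,CPP,Borceux-Bourn}.
\begin{enumerate}
\item[(M1)] A category is Mal'tsev if and only if, for any two split epimorphisms $U\to B$ and $V\to B$ with chosen sections, the induced morphisms from $U$ and $V$ to $U\times_{B}V$ are jointly strongly epic. In particular, Mal'tsev categories are unital.
\end{enumerate}
In a Mal'tsev category, moreover:
\begin{enumerate}
\item[(M2)] A morphism $\theta$ satisfying \eqref{Units} also satisfies \eqref{Square} and $\theta(\theta(a,b,c),c,b)=a$. (By (M1) it is enough to check this for $a=b$ and for $b=c$.)
\item[(M3)] A reflexive graph with a composition satisfying the two identity laws is a groupoid. An abelian object is an internal abelian group.
\item[(M4)] The morphisms $\langle 1,0\rangle,\langle 1,1\rangle\colon X\to X\times X$ are jointly strongly epic.
\end{enumerate}

\subsection{Star-multiplicative graphs and Peiffer graphs}
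Let $C=(C_{1},C_{0},d,c,e)$ be a reflexive graph. Put $X=K[d]$, regarded as a subobject of $C_{1}$, and let $h\colon X\to C_{0}$ be the restriction of $c$. Write $C_{1}\times_{C_{0}}X$ for the object of pairs $(\alpha,x)$ with $d\alpha=hx$. The graph is \defn{star-multiplicative}~\cite{Janelidze} when there is a morphism $\varsigma\colon C_{1}\times_{C_{0}}X\to X$ with
\[
\varsigma(x,0)=x\qquad\text{and}\qquad\varsigma(ehx,x)=x.
\]
It is \defn{Peiffer}~\cite{MM,MFVdL} when there is a morphism $\omega\colon X\times X\to C_{1}$ with
\[
\omega(x,0)=x\qquad\text{and}\qquad\omega(x,x)=ehx.
\]
These are the definitions used in~\cite{MFVdL}. In a Mal'tsev category, (M4) gives
\begin{equation}\label{Omega}
d\omega(x',x)=hx\qquad\text{and}\qquad c\,\omega(x',x)=hx'.
\end{equation}

\begin{lemma}\label{Lemma-Unital}
A category which satisfies {\rm (SM)} is unital.
\end{lemma}
\begin{proof}
Let $U\leq A\times B$ contain both axes. Define a reflexive relation $T$ on $U$ by letting $(a,b)\rT(a',b')$ when $(a,b')\in U$. Then $0\rT u$ and $u\rT 0$ for all $u\in U$. As a reflexive graph, $T$ is star-multiplicative through $\varsigma((u,u'),(0,u))=(0,u')$. By (SM) it is transitive. From $(a,0)\rT 0\rT(0,b)$ we get $(a,b)\in U$ for all $a$ and~$b$.
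\end{proof}

\subsection{The graph of two equivalence relations}
Given equivalence relations $R$ and $S$ on $A$, let $G(R,S)$ be the reflexive graph on $A$ whose object of arrows is $R\times_{A}S$. A triple $(a,b,c)$ is an arrow from $a$ to $c$, and the identity of $a$ is $(a,a,a)$. This graph and the first part of the next lemma come from the proof of~\cite[Theorem~1.6]{MFVdL}, which in turn builds on~\cite{Johnstone}.

\begin{lemma}\label{Lemma-Graph}
Let $R$ and $S$ be equivalence relations on $A$.
\begin{enumerate}
\item If $G(R,S)$ is an internal category, then $R$ and $S$ commute.
\item If $R,S\leq R[f]$ for a morphism $f$, and the restrictions of $R$ and $S$ to $K[f]$ commute, then $G(R,S)$ is both star-multiplicative and Peiffer.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a\rR b\rS c$. The composite of $(c,c,b)\colon c\to b$ and $(b,a,a)\colon b\to a$ has the form $(c,\theta(a,b,c),a)$. This defines a morphism $\theta$ satisfying \eqref{Square}, and the identity laws give~\eqref{Units}.

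(2) Let $\theta$ be a connector for the restrictions. If the domain of an arrow $(a,b,c)$ lies in $K[f]$, then so do $b$ and $c$. Hence we may put
\begin{align*}
\varsigma\bigl((a,b,c),(0,b',a)\bigr)&=(0,\theta(b,a,b'),c),\\
\omega\bigl((0,b',c'),(0,b,c)\bigr)&=(c,\theta(b',b,c),c').
\end{align*}
The right-hand sides are arrows by \eqref{Square}, and the required equations follow from~\eqref{Units}.
\end{proof}

\subsection{Two conditions on kernels}
Consider the following conditions:
\begin{enumerate}
\item[(ZK)] a morphism with zero kernel is a monomorphism;
\item[(KR)] if $f$ is a split epimorphism, then two effective equivalence relations contained in $R[f]$ commute whenever their restrictions to $K[f]$ do.
\end{enumerate}
The first is Condition~3.4 of~\cite{GJG}. The second is the reflection property of~\cite{BMFVdL}, stated for kernel functors and effective relations.

\begin{lemma}\label{Lemma-Maltsev}
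A unital category which satisfies {\rm (KR)} is Mal'tsev.
\end{lemma}
\begin{proof}
We use (M1). Let $g\colon U\to B$ and $g'\colon V\to B$ have sections $s$ and $t$, and let $Z\leq U\times_{B}V$ contain all elements $(u,tgu)$ and $(sg'v,v)$. The projection $f\colon Z\to B$ is a split epimorphism. Its kernel is a subobject of $K[g]\times K[g']$ containing both axes, so it is this product.

Let $R$ and $S$ be the kernel pairs of $Z\to V$ and $Z\to U$, respectively. They are contained in $R[f]$, and their restrictions to $K[f]$ commute through
\[
\bigl((u,v),(u',v),(u',v'')\bigr)\mapsto(u,v'').
\]
By (KR) they have a connector $\theta$ on $Z$. If $gu=b=g'v$, then \eqref{Square} shows that the element $\theta\bigl((u,tb),(sb,tb),(sb,v)\bigr)$ of $Z$ equals $(u,v)$. Thus $Z=U\times_{B}V$.
\end{proof}

\subsection{Two relations on composable pairs}
For a reflexive graph $C$, let $C_{2}$ be the object of pairs of arrows $(u,v)$ with $cu=dv$. We write $R_{C}$ for the kernel pair of $(u,v)\mapsto(du,cv)$ and $S_{C}$ for the kernel pair of $(u,v)\mapsto u$. Both are effective equivalence relations on $C_{2}$.

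\begin{lemma}\label{Lemma-Pairs}
In a Mal'tsev category, a reflexive graph $C$ for which $R_{C}$ and $S_{C}$ commute is a groupoid.
\end{lemma}
\begin{proof}
Let $\theta$ be the connector. For $(u,v)\in C_{2}$ we have
\[
(edu,u)\mathrel{R_{C}}(u,ecu)\mathrel{S_{C}}(u,v).
\]
Let $m(u,v)$ be the second component of the value of $\theta$ on this triple. If $u$ is an identity, the first two pairs coincide and $m(u,v)=v$. If $v$ is an identity, the last two coincide and $m(u,v)=u$. Now apply (M3).
\end{proof}

\begin{theorem}\label{Theorem-SM}
For a pointed finitely complete category, the following conditions are equivalent:
\begin{enumerate}
\item {\rm (SM)} holds;
\item the category is unital and satisfies {\rm (ZK)} and {\rm (KR)}.
\end{enumerate}
Such a category is Mal'tsev.
\end{theorem}
\begin{proof}
Assume (SM). The category is unital by Lemma~\ref{Lemma-Unital} and satisfies (KR) by Lemma~\ref{Lemma-Graph}. For (ZK), let $f\colon A\to B$ have zero kernel. In $G(R[f],\nabla_{A})$ the only arrow from $0$ to a given $a$ is $(0,0,a)$, and
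\[
\varsigma\bigl((a,b,c),(0,0,a)\bigr)=(0,0,c)
\]
is a star-multiplication. So the graph is a groupoid, and there is also only one arrow from $a$ to $0$. If $fa=fb$, then $(a,a,0)$ and $(a,b,0)$ are such arrows, whence $a=b$.

Now assume (2). The category is Mal'tsev by Lemma~\ref{Lemma-Maltsev}. Let $\varsigma$ be a star-multiplication on $C$, and consider
\[
\sigma\colon C_{1}\times_{C_{0}}X\to X\times X,\qquad\sigma(\alpha,x)=(\varsigma(\alpha,x),x).
\]
Since $\varsigma(\alpha,0)=\alpha$, the kernel of $\sigma$ is zero, so $\sigma$ is a monomorphism. As $\sigma(x,0)=(x,0)$ and $\sigma(ehx,x)=(x,x)$, it is an isomorphism by (M4). Its inverse has the form $(x',x)\mapsto(\omega(x',x),x)$, where $\omega$ is a Peiffer structure on $C$. In particular \eqref{Omega} holds, and $\varsigma(\omega(x',x),x)=x'$.

The morphism $f\colon C_{2}\to C_{0}$, $f(u,v)=du$, is split by $b\mapsto(eb,eb)$, and $R[f]$ contains $R_{C}$ and $S_{C}$. Its kernel consists of the pairs $(u,v)$ with $u\in X$ and $dv=hu$. By the above, there is an isomorphism
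\[
X\times X\to K[f],\qquad (u,w)\mapsto(u,\omega(w,u)).
\]
In these coordinates, $R_{C}$ relates $(u,w)$ and $(u',w')$ when $hw=hw'$, while $S_{C}$ relates them when $u=u'$. For $hw=hw'$, put
\[
\theta\bigl((u,w),(u',w'),(u',w'')\bigr)=\bigl(u,\varsigma(\omega(w'',w'),w)\bigr).
\]
This is defined because $d\omega(w'',w')=hw'=hw$. If the first two arguments coincide, its value is $(u',w'')$. If the last two coincide, its value is $(u,\varsigma(ehw,w))=(u,w)$. By (M2), the restrictions of $R_{C}$ and $S_{C}$ to $K[f]$ commute. By (KR) the relations themselves commute, and $C$ is a groupoid by Lemma~\ref{Lemma-Pairs}.
\end{proof}

\begin{remark}
Only internal category structures were used to obtain unitality and (KR), and hence the Mal'tsev property. By (M3), replacing ``groupoid'' with ``category'' in (SM) therefore gives the same condition.
\end{remark}

\section{The ``Smith is Huq'' condition}\label{Section-SH}
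We now isolate the part of (SH) which is not a consequence of (SM).

\subsection{Split extensions with central kernel}
In a unital category, let $f\colon E\to B$ be a split epimorphism with section $s$ and kernel $k\colon K\to E$. Suppose that $k$ is central, with cooperator $\varphi\colon K\times E\to E$. Then $f\varphi(x,y)=fy$, as we see on the axes. Hence $\varphi$ restricts to $K\times K\to K$, and $K$ is abelian. Also, $k$ and $s$ commute, and their cooperator $\psi\colon K\times B\to E$ satisfies $f\psi(x,b)=b$. We consider the condition
\begin{enumerate}
\item[(CP)] for every split epimorphism with central kernel, the cooperator $\psi$ of the kernel and the section is an isomorphism.
\end{enumerate}
It is a special case of the Split Short Five Lemma, so it holds in every protomodular category; compare~\cite[Proposition~2.2]{Gran-VdL}.

Condition (CP) implies (ZK). Indeed, if $g\colon A\to B$ has zero kernel, then so does the split epimorphism $R[g]\to A$. By (CP) its section, the diagonal $A\to R[g]$, is an isomorphism.

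\begin{lemma}\label{Lemma-Central}
In a Mal'tsev category, let $f\colon E\to B$ be a split epimorphism such that $R[f]$ commutes with $\nabla_{E}$. Then the cooperator $\psi$ of its kernel and its section $s$ is an isomorphism.
\end{lemma}
\begin{proof}
If $\theta$ is the connector, then $\psi(x,b)=\theta(x,0,sb)$. By \eqref{Square}, the formula $r(y)=\theta(y,sfy,0)$ defines a morphism $r\colon E\to K[f]$. By (M2) we have $\psi(ry,fy)=y$. The equality $\langle r,f\rangle\psi=1$ holds on both axes, hence everywhere.
\end{proof}

\begin{lemma}\label{Lemma-Abelian}
In a Mal'tsev category satisfying {\rm (KR)}, let $f\colon E\to B$ be a split epimorphism with section $s$ and abelian kernel $K$.
\begin{enumerate}
\item The relation $R[f]$ commutes with itself.
\item If {\rm (CP)} holds and the kernel commutes with $s$, then their cooperator $\psi$ is an isomorphism.
\end{enumerate}
\end{lemma}
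\begin{proof}
The restriction of $R[f]$ to $K$ is $\nabla_{K}$, which commutes with itself through $(x,y,z)\mapsto x-y+z$. So (KR) gives a connector $\theta$ for $R[f]$ and $R[f]$. In the situation of (2) we have $f\psi(x,b)=b$, so we may define
\[
\varphi\colon K\times E\to E,\qquad\varphi(x,y)=\theta(\psi(x,fy),sfy,y).
\]
Then $\varphi(x,0)=x$ and $\varphi(0,y)=y$. The kernel is therefore central, and (CP) applies.
\end{proof}

The next proof uses the double relation of~\cite{CPP}. Its zero part, called $N$ below, was studied by Gray and Janelidze-Gray~\cite{GJG}, who found the splitting and the kernel of the morphism $q$.

\begin{proposition}\label{Proposition-SH}
In a Mal'tsev category satisfying {\rm (KR)} and {\rm (CP)}, any two equivalence relations with commuting normalisations commute.
\end{proposition}
\begin{proof}
Let $R$ and $S$ be equivalence relations on $A$, and let $\varphi\colon K\times L\to A$ be a cooperator for their normalisations. Checking on the axes, we find
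\begin{equation}\label{Phi}
k\rS\varphi(k,l)\rR l\qquad\text{for $k\in K$ and $l\in L$.}
\end{equation}
Consider
\[
Z=\{(w,x,y,z)\in A^{4}\mid w\rR x,\ y\rR z,\ w\rS y,\ x\rS z\}.
\]
The last projection $f\colon Z\to A$ is split by the diagonal. Let $R'$ and $S'$ be the kernel pairs of the morphisms which send $(w,x,y,z)$ to $(x,z)$ and to $(y,z)$, respectively. Both are contained in $R[f]$.

The kernel $N$ of $f$ consists of the elements $(w,l,k,0)$ with $k\in K$, $l\in L$ and $k\rS w\rR l$. The morphism
\[
q\colon N\to K\times L,\qquad q(w,l,k,0)=(k,l),
\]
is split by $(k,l)\mapsto(\varphi(k,l),l,k,0)$, and its kernel is $D=K\cap L$. By \eqref{Phi}, $\varphi$ maps $K\times D$ into $K$ and $D\times D$ into $D$. Hence $D$ is abelian, and
\[
\psi\colon D\times K\times L\to N,\qquad\psi(\delta,k,l)=\bigl(\varphi(\varphi(k,\delta),l),l,k,0\bigr)
\]
is well defined, again by \eqref{Phi}. It is a cooperator for the kernel and the section of $q$, so it is an isomorphism by Lemma~\ref{Lemma-Abelian}.

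Under $\psi$, the restrictions of $R'$ and $S'$ to $N$ become the kernel pairs of the projections to $L$ and to $K$, respectively. These commute through
\[
\bigl((\delta,k,l),(\delta',k',l),(\delta'',k',l'')\bigr)\mapsto(\delta-\delta'+\delta'',k,l'').
\]
By (KR), the relations $R'$ and $S'$ have a connector $\theta'$. For $a\rR b\rS c$ we have
\[
(a,b,a,b)\mathrel{R'}(b,b,b,b)\mathrel{S'}(c,c,b,b)
\]
in $Z$. Let $\theta(a,b,c)$ be the first coordinate of the value of $\theta'$ on this triple. Then $\theta$ inherits \eqref{Units} from $\theta'$, so $R$ and $S$ commute by (M2).
\end{proof}

\begin{theorem}\label{Main-Theorem}
For a pointed finitely complete category $\A$, the following conditions are equivalent:
\begin{enumerate}
\item $\A$ satisfies {\rm (SM)} and {\rm (CP)};
\item $\A$ is unital and satisfies {\rm (KR)} and {\rm (CP)};
\item $\A$ is unital and satisfies {\rm (SH)};
\item $\A$ is unital, and two equivalence relations, effective or not, commute if and only if their normalisations commute.
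\end{enumerate}
Such a category is Mal'tsev. In particular, {\rm (SH)} implies {\rm (SM)} in every unital category.
\end{theorem}
\begin{proof}
Since (CP) implies (ZK), conditions (1) and (2) are equivalent by Theorem~\ref{Theorem-SM}. Condition (2) implies (4) by Lemma~\ref{Lemma-Maltsev} and Proposition~\ref{Proposition-SH}, and (4) clearly implies (3).

Assume (3). If $R,S\leq R[f]$, then $R$ and $S$ have the same normalisations as their restrictions to $K[f]$. So when the restrictions commute, the normalisations commute, and (SH) gives (KR). By Lemma~\ref{Lemma-Maltsev}, $\A$ is Mal'tsev. Finally, if a split epimorphism $f\colon E\to B$ has central kernel, then $R[f]$ commutes with $\nabla_{E}$ by (SH). Lemma~\ref{Lemma-Central} gives (CP), so (2) holds.
\end{proof}

Recall that a category is \defn{Barr exact} when it is regular and all its equivalence relations are effective. In such a category, (CP) may be omitted from condition~(1).

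\begin{proposition}\label{Proposition-Exact}
In a pointed Barr exact category, {\rm (SM)} implies {\rm (CP)}.
\end{proposition}
\begin{proof}
By Theorem~\ref{Theorem-SM}, the category is Mal'tsev and satisfies (ZK) and (KR). Let $f\colon E\to B$ be a split epimorphism with section $s$ and central kernel $K$. The cooperator $\psi\colon K\times B\to E$ has zero kernel, so it defines a subobject $M\leq E$. Lemma~\ref{Lemma-Abelian} provides a connector $\theta$ for $R[f]$ and $R[f]$. Define a relation $T$ on $E$ by
\[
x\rT y\quad\Longleftrightarrow\quad fx=fy\ \text{ and }\ \theta(x,y,sfx)\in M.
\]
It is reflexive because $sfx\in M$. Hence it is an equivalence relation, and thus the kernel pair of a regular epimorphism $p$. Write $f=f'p$.

The induced morphism $K\to K[f']$ is a pullback of $p$, so it is a regular epimorphism. It is also zero, since for $x\in K$ we have $\theta(x,0,0)=x\in M$ and therefore $x\rT 0$. Thus $K[f']=0$. By (ZK), $f'$ is a monomorphism, so that $T=R[f]$. In particular $y\rT sfy$ for every $y\in E$, which means that $y=\theta(y,sfy,sfy)\in M$. So $\psi$ is an isomorphism.
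\end{proof}

\begin{theorem}\label{Theorem-Equivalence}
The conditions {\rm (SM)} and {\rm (SH)} are equivalent
\begin{enumerate}
\item in every pointed protomodular category;
\item in every Barr exact unital category.
\end{enumerate}
More precisely, a pointed Barr exact category satisfies {\rm (SM)} if and only if it is unital and satisfies {\rm (SH)}.
\end{theorem}
\begin{proof}
A pointed protomodular category is unital and satisfies (CP), so Theorem~\ref{Main-Theorem} gives (1). The remaining claims follow from that theorem and Proposition~\ref{Proposition-Exact}.
\end{proof}

\section{Peiffer graphs}\label{Section-Peiffer}
In a protomodular category, a reflexive graph is Peiffer if and only if it is star-multiplicative~\cite{MM}, \cite[Proposition~2.5]{MFVdL}. Without protomodularity the two notions may differ, and it is the Peiffer graphs which detect (SH) in every unital category.

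\begin{lemma}\label{Lemma-Peiffer}
Let $C$ be a Peiffer graph in a Mal'tsev category. Put $D=K[h]$ and
\[
Q=\{(u,v)\in C_{2}\mid du=0,\ cv=0\}.
\]
\begin{enumerate}
\item The formula $\nu(a)=\omega(0,a)$ defines an involution of $D$.
\item The formula $\mu(x,a)=\omega(x,\nu a)$ defines a morphism $X\times D\to X$ with $\mu(x,0)=x$ and $\mu(0,a)=a$. The object $D$ is abelian.
\item The projection $Q\to X$, $(u,v)\mapsto u$, is split by $u\mapsto(u,\omega(0,u))$ and has kernel $D$. The kernel and the section commute, with cooperator
\[
\psi\colon D\times X\to Q,\qquad\psi(a,u)=(u,\omega(a,u)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{Omega}, $\omega$ maps $X\times D$ into $X$ and $D\times D$ into $D$. For $b\in D$ we have $\omega(b,b)=ehb=0$. Hence the identity $\omega(\omega(a,b),\nu b)=a$ holds on both axes of $D\times D$, and so on all of it. Taking $a=b$ gives $\nu\nu b=b$. This proves (1), and (2) follows because $\mu$ restricts to $D\times D\to D$. Part (3) is immediate from \eqref{Omega} and $\omega(a,0)=a$.
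\end{proof}

\begin{theorem}\label{Theorem-Peiffer}
For a unital category, the following conditions are equivalent:
\begin{enumerate}
\item[(SH)] two effective equivalence relations commute whenever their normalisations commute;
\item[(PG)] every Peiffer graph admits an internal groupoid structure.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (SH). By Theorem~\ref{Main-Theorem}, the category is Mal'tsev and satisfies (KR) and (CP). Let $C$ be a Peiffer graph. The morphism $\psi$ of Lemma~\ref{Lemma-Peiffer} is an isomorphism by Lemma~\ref{Lemma-Abelian}. The normalisation of $R_{C}$ is $Q$, and that of $S_{C}$ is $\{(0,x)\mid x\in X\}$. They commute through
\[
Q\times X\to C_{2},\qquad(\psi(a,u),x)\mapsto\bigl(u,\omega(\mu(x,a),u)\bigr).
\]
Indeed, for $x=0$ the value is $\psi(a,u)$, and for $(a,u)=0$ it is $(0,x)$. By (SH) the relations $R_{C}$ and $S_{C}$ commute, so $C$ is a groupoid by Lemma~\ref{Lemma-Pairs}.

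Assume (PG). Lemma~\ref{Lemma-Graph} gives (KR), so the category is Mal'tsev. By Theorem~\ref{Main-Theorem} it remains to prove (CP). Let $f\colon E\to B$ be a split epimorphism with central kernel $K$ and cooperator $\varphi\colon K\times E\to E$. Then $K$ is an abelian group and $f\varphi(x,y)=fy$. The arrows of $G(R[f],\nabla_{E})$ with domain $0$ are the triples $(0,x,y)$ with $x\in K$ and $y\in E$, and
\[
\omega\bigl((0,x',y'),(0,x,y)\bigr)=(y,\varphi(x'-x,y),y')
\]
is a Peiffer structure on this graph. By (PG) and Lemma~\ref{Lemma-Graph}, $R[f]$ commutes with~$\nabla_{E}$. Now Lemma~\ref{Lemma-Central} applies.
\end{proof}

We return to protomodular categories. The following is~\cite[Proposition~2.10]{MFVdL} without the hypotheses of regularity, exactness and existence of coproducts.

\begin{proposition}\label{Proposition-Structures}
For a reflexive graph $C$ in a pointed protomodular category, the following conditions are equivalent:
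\begin{enumerate}
\item $C$ is star-multiplicative;
\item $C$ is Peiffer;
\item the kernels of $d$ and $c$ commute.
\end{enumerate}
When they hold, $\omega(0,-)\colon X\to C_{1}$ is a kernel of $c$.
\end{proposition}
\begin{proof}
The implications (1) $\Leftrightarrow$ (2) $\Leftarrow$ (3) are proved in~\cite[Propositions~2.5 and~2.10]{MFVdL} using only protomodularity. Assume (2), put $Y=K[c]$, and define $i\colon X\to Y$ by $i(x)=\omega(0,x)$. It suffices to show that $i$ is an isomorphism, for then $\omega(1\times i^{-1})$ is a cooperator for the two kernels.

We use the notation of Lemma~\ref{Lemma-Peiffer}. If $i(x)=0$, then $hx=di(x)=0$, so $x\in D$ and $x=\nu\nu x=0$. By (ZK), $i$ defines a subobject $Y'\leq Y$.

We claim that $v\in Y'$ whenever $(u,v)\in Q$. By the Split Short Five Lemma, $\psi\colon D\times X\to Q$ is an isomorphism, so we need $\omega(a,u)\in Y'$ for $a\in D$ and $u\in X$. This holds on the axes, where $\omega(0,u)=i(u)$ and $\omega(a,0)=a=i(\nu a)$.

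Now consider
\[
W=\{(y,z,y')\in Y\times C_{1}\times Y\mid dz=dy,\ cz=dy'\}
\]
and its subobject $W'$ given by $y'\in Y'$. The first projection $W\to Y$ is split by $y\mapsto(y,y,0)$, and this section factors through $W'$. The kernel of the projection consists of the triples $(0,z,y')$ with $(z,y')\in Q$, so it lies in $W'$ by the claim. Protomodularity gives $W'=W$. For every $y\in Y$ the triple $(y,edy,y)$ lies in $W$, whence $y\in Y'$.
\end{proof}

By the Split Short Five Lemma, the last assertion says that the square $c\,\omega=h\pi_{0}$, where $\pi_{0}\colon X\times X\to X$ is the first projection, is a pullback. This is the property which is proposed as an additional axiom at the end of~\cite{MFVdL}.

\section{Examples}\label{Section-Examples}
The first two examples show that neither implication between (SM) and (SH) holds in general. The third shows that the second part of Theorem~\ref{Theorem-Equivalence} is not contained in the first.

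\begin{example}[A regular Mal'tsev category with (SM) but not (SH)]\label{Example-Regular}
An object of $\A$ is a triple $(B,W,V)$, where $B$ is a Boolean ring, not necessarily unitary, $V$ is an $\F$-vector space, and $W$ is a subspace of $V$ equipped with a $B$-module structure such that $BW=W$. Since any two elements of $B$ have a join, the last condition means that any finite subset of $W$ is fixed by some element of $B$. A morphism $f\colon(B,W,V)\to(B',W',V')$ consists of a ring homomorphism $f_{B}\colon B\to B'$ and a linear map $f_{V}\colon V\to V'$ such that $f_{V}(W)\subseteq W'$ and $f_{V}(bw)=f_{B}(b)f_{V}(w)$.

\emph{Limits.} The object $(0,0,0)$ is a zero object. A finite limit is computed componentwise, after which the middle component $W$ is replaced with $BW$. In particular,
\[
K[f]=\bigl(J,\,J(W\cap\ker f_{V}),\,\ker f_{V}\bigr),\qquad\text{where $J=\ker f_{B}$.}
\]
So (ZK) holds, and $f$ is a monomorphism if and only if $f_{B}$ and $f_{V}$ are injective. The three components of a reflexive relation are reflexive relations of abelian groups, hence equivalence relations. It follows that $\A$ is Mal'tsev.

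\emph{Regularity.} Call a morphism surjective when it is so on all three components. Every morphism factors, through its componentwise image, as a surjection followed by a monomorphism. A surjection is the coequaliser of its kernel pair. Surjections are stable under pullback. This is clear on the outer components. On the middle one, given $w''$ fixed by $b''$ in the new base, lift them to elements $(w,w'')$ and $(b,b'')$ of the componentwise pullback; then $(b,b'')(w,w'')$ lies in the pullback in $\A$ and lifts~$w''$. Hence $\A$ is regular.

\emph{Condition {\rm (KR)}.} For an equivalence relation $R$ on $A=(B,W,V)$, let $I_{R}\subseteq B$ and $W_{R}\subseteq W$ be the zero classes of its first two components. The pullback $R\times_{A}S$ is the componentwise one, since every triple $(w,w',w'')$ is fixed by some $(b,b,b)$. A connector is additive, so it must be given by $x-y+z$ on each component. Expanding products shows that this formula defines a morphism if and only if
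\begin{equation}\label{Commute}
I_{R}I_{S}=0,\qquad I_{R}W_{S}=0,\qquad I_{S}W_{R}=0.
\end{equation}
Let $R,S\leq R[f]$, so that $I_{R},I_{S}\subseteq J$, and let $R_{0}$ and $S_{0}$ be their restrictions to $K[f]$. Then $I_{R_{0}}=I_{R}$. Moreover $JW_{R}\subseteq W_{R_{0}}$, because for $j\in J$ and $u\in W_{R}$ the pair $(ju,0)=(j,j)(u,0)$ is fixed by $(j,j)$. The same holds for $S$. If $R_{0}$ and $S_{0}$ commute, then $I_{R}I_{S}=0$, and for $j\in I_{S}$ and $u\in W_{R}$ we get
\[
ju=j(ju)\in I_{S_{0}}W_{R_{0}}=0.
\]
By symmetry, all of \eqref{Commute} holds. Thus $\A$ satisfies (KR), and by Theorem~\ref{Theorem-SM} it satisfies (SM).

\emph{Failure of {\rm (SH)}.} Let $E=(\F,\F,\F)$, with $\F$ acting by multiplication, and consider the split epimorphism $E\to(\F,0,0)$. Its kernel is $K=(0,0,\F)$. This kernel is central: a cooperator $K\times E\to E$ is given by the identity on the rings and by addition on the vector spaces. But $K\times(\F,0,0)=(\F,0,\F)$ is not isomorphic to $E$. So (CP) fails, and by Theorem~\ref{Main-Theorem} so does (SH).
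\end{example}

\begin{remark}\label{Remark-KR}
In~\cite[Section~1]{MFVdL2} it is mentioned that Bourn extended the equivalence between (SH) and the reflection of commuting equivalence relations to regular Mal'tsev categories. We have not seen the precise statement, and do not use it. The verification of (KR) in Example~\ref{Example-Regular} applies to all equivalence relations, so with the present definitions such an equivalence needs a further hypothesis. By Theorem~\ref{Main-Theorem}, what is needed is exactly (CP).
\end{remark}

\begin{example}[A variety with (SH) but not (SM)]
Consider the pointed variety generated by $\{0,1\}$ with the constant $0$, the difference $x\setminus y$ and the majority operation $\maj$. The subalgebra $\{(0,0),(1,0),(0,1)\}$ of $\{0,1\}^{2}$ shows that it is not unital. By Lemma~\ref{Lemma-Unital}, (SM) fails.

The variety is congruence distributive, so by J\'onsson's Lemma~\cite{Jonsson} its only non-trivial subdirectly irreducible algebra is $\{0,1\}$. Hence any algebra $A$ may be viewed as a family of subsets of a set $\Omega$. Let $R$ and $S$ be congruences on $A$ whose normalisations $K$ and $L$ have a cooperator $\varphi$. For $k\in K$ and $l\in L$, applying $\varphi$ to
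\[
(k,0)\setminus(k,l)=(0,0)\qquad\text{and}\qquad(k,l)\setminus(k,0)=(0,l)
\]
shows that $k$ and $l$ are disjoint and that $k\cup l=\varphi(k,l)$ belongs to $A$.

For $x\rR y\rS z$, let $\theta(x,y,z)$ be the symmetric difference of $x$, $y$ and $z$. This satisfies \eqref{Units}. The sets $x\setminus y$ and $y\setminus x$ lie in $K$, while $z\setminus y$ and $y\setminus z$ lie in $L$. Each point of $\Omega$ lies in no member of $K$ or in no member of $L$. At such a point, $\theta$ agrees with $z$ for all triples, or with $x$ for all triples, respectively. So $\theta$ is a homomorphism to $\{0,1\}^{\Omega}$. It takes its values in $A$, since a pointwise check gives
\[
\theta(x,y,z)=\maj\bigl(x\setminus(y\setminus z),\ z\setminus(y\setminus x),\ (x\setminus y)\cup(z\setminus y)\bigr).
\]
Modulo $S$ the three arguments are congruent to $x$, $x\cap y$ and $x\setminus y$; for the last one, note that $(k\cup l)\rS(k\cup l)\setminus l=k$. Their majority is $x$, so $x\rS\theta(x,y,z)$. By symmetry $\theta(x,y,z)\rR z$. Hence $R$ and $S$ commute, and (SH) holds.
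\end{example}

\begin{example}[A non-protomodular variety with (SM) and (SH)]
Let $E=\{0,1\}^{2}$, with constant $0=(0,0)$, and let $f$ be the first projection. Define operations on $E$ by
\begin{align*}
p(x,y,z)&=z\ \text{ if $x=y$ or $fx=fy\neq fz$,}&&\text{and $x$ otherwise;}\\
q(x,y,z)&=x\ \text{ if $fz=1$, or if $z=(0,1)$ and $fx=fy$,}&&\text{and $y$ otherwise;}\\
r(x,y)&=0\ \text{ if $x=y$,}\quad(1,0)\ \text{ if $fx\neq fy$,}&&\text{and $(0,1)$ otherwise.}
\end{align*}
The pointed variety generated by $E$ satisfies $p(x,y,y)=p(x,y,x)=p(y,y,x)=x$. So it is arithmetical: it is Mal'tsev, and two congruences commute precisely when their intersection is trivial. The identities $r(x,x)=0$, $q(x,y,0)=y$ and $q(x,y,r(x,y))=x$ show that a congruence with trivial zero class is trivial. This gives both (ZK) and (KR). Hence (SM) holds by Theorem~\ref{Theorem-SM}, and (SH) by Theorem~\ref{Theorem-Equivalence}.

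The operations are compatible with $R[f]$, so $x\mapsto(fx,0)$ is a retraction of $E$ onto the subalgebra $\{(0,0),(1,0)\}$. Its kernel and its section both lie in the proper subalgebra $E\setminus\{(1,1)\}$. The variety is therefore not protomodular.
\end{example}

\end{document}
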